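\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\uA}{\underline{A}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Tautological foliations]{An elementary proof of the Goren--de Shalit theorem on tautological foliations}
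\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert modular variety, foliation, partial Hasse invariant}
\subjclass[2020]{11G18, 14G35}

\begin{abstract}
Goren and de Shalit determined which tautological foliations on a Hilbert modular variety in characteristic $p$ are $p$-closed. They identified the obstruction with the square of a partial Hasse invariant, and certain quotients with components of the moduli schemes of level $\Gamma_0(\fp)$. We give a short local proof of their whole theorem. The obstruction is computed by applying Jacobson's formula to vector fields on the universal abelian scheme. The quotient is found by factoring Verschiebung.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth variety in characteristic $p$, the $p$-fold iterate of a vector field is again a vector field. A foliation may or may not be stable under this operation. When it is, it is the kernel of the differential of a purely inseparable quotient map. Two questions therefore arise for any naturally occurring foliation: is it $p$-closed, and if so, what is the quotient?

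Let $M$ be the special fiber of a Hilbert modular scheme at a prime $p$ which is unramified in the totally real field $L$. Its tangent bundle is a direct sum of line bundles $\sF_\sigma$, indexed by the $p$-adic embeddings of $L$. The partial sums $\sF_\Sigma$ are the \emph{tautological foliations}. The main theorem of Goren and de Shalit \cite[Theorem 3.2.2]{GdS} makes three assertions about them.
\begin{itemize}
\item $\sF_\Sigma$ is $p$-closed exactly when the Frobenius $\phi$ preserves $\Sigma$.
\item If $\phi\sigma\ne\sigma$, the obstruction for $\sF_\sigma$ is the square of the partial Hasse invariant $h_{\phi\sigma}$.
\item Dividing $M$ by all the directions which do not belong to a given prime $\fp\mid p$ yields the \'etale component of the $\Gamma_0(\fp)$-moduli scheme.
\end{itemize}
They report that the first assertion also appears in the unpublished manuscript \cite{ESBT}. Their paper treats unitary Shimura varieties as well, which we do not discuss.

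The proof of the first two assertions in \cite{GdS} is global. The Diamond--Kassaei theorem on minimal weights \cite{DK} determines the obstruction up to a scalar, and a computation at a cusp shows that the scalar is not zero. As the authors remark, $q$-expansions alone would suffice. That route still requires the Tate objects, their Kodaira--Spencer map and the $q$-expansion principle. For the third assertion they show that the \'etale component is smooth, using Atkin--Lehner maps between schemes with different polarization modules. They then appeal to local models, to crystalline deformation theory, and to the correspondence between $p$-foliations and morphisms of height one.

We use none of these tools. Let $\theta_\sigma(\xi)$ be the local coordinate of a vector field $\xi$ in the direction $\sF_\sigma$. The first two assertions follow at once from the identity
\begin{equation}\label{eq:main}
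\theta_{\phi\sigma}(\xi^p)=h_{\phi\sigma}^2\,\theta_\sigma(\xi)^p
\qquad\text{whenever }\theta_{\phi\sigma}(\xi)=0 .
\end{equation}
To prove it we lift $\xi$ locally to the universal abelian scheme $A$ and raise the lifts to the $p$-th power. This also explains the square: one factor comes from the $p$-th power map on $\Lie(A)$, and the other from Frobenius on $H^1(A,\cO_A)$. For the third assertion we map $M$ to the $\Gamma_0(\fp)$-moduli scheme and compute the kernel of the differential from the functoriality of the Kodaira--Spencer class. Smoothness of the \'etale component is then a consequence. Beyond the existence of the moduli schemes, only two facts about $M$ are needed, and both are also used in \cite{GdS}: the Kodaira--Spencer isomorphism, which defines the foliations, and the density of the ordinary locus.

Several of our steps have antecedents. Identity \eqref{eq:main} could be deduced from Katz's formula for the $p$-curvature of the Gauss--Manin connection \cite[Theorem 3.2]{Ka1}, whose proof is likewise a calculation with cocycles (see \cite{Ba} for a recent approach to it through stacks). We do not use that formula. The link between translation-invariant foliations on an abelian variety and its $p$-Lie algebra is classical, and is recalled in \cite{AG2}. Our map to the $\Gamma_0(\fp)$-moduli scheme is the one called $\theta$ in \cite{GdS}. Factoring an isogeny one prime at a time is the idea behind the partial Frobenius maps \cite{TX,Di}, and de Shalit and Goren compare Kodaira--Spencer maps along isogenies in the unitary case \cite[\S3]{dSG}. The two general lemmas of Section 2 are standard in substance; compare \cite{Ek}.

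Section 3 contains the precise statement of the theorem and its proof.

\subsubsection*{Notation}
\begin{itemize}
\item The prime $p$ is arbitrary; $p=2$ is allowed.
\item $\Phi_S$ is the absolute Frobenius of $S$. For an abelian scheme $A/S$ we write $A^t$ for its dual, and $\Fr\colon A\to A^{(p)}$, $\Ver\colon A^{(p)}\to A$ for Frobenius and Verschiebung.
\item Vector fields are derivations over the ground field, and $\cT_S$ is their sheaf. Membership in a sheaf refers to local sections.
\end{itemize}

\section{Generalities on foliations}

Let $S$ be a smooth variety of pure dimension $d$ over a perfect field $\FF$ of characteristic $p$, and let $k$ be an algebraic closure of $\FF$. A \emph{smooth foliation} is a sub-bundle of $\cT_S$ stable under brackets. It is \emph{$p$-closed} if it is also stable under $\xi\mapsto\xi^p$.

\subsection{The obstruction to being $p$-closed}

We need three classical identities for vector fields $D,Y$ and a function $y$; see \cite[V.7]{Ja} and \cite[Theorem 25.5]{Ma}. The first is $\ad(Y^p)=\ad(Y)^p$. The second, Jacobson's formula, says that $(D+Y)^p-D^p-Y^p$ is an $\FF_p$-linear combination of iterated brackets of length $p$ in $D$ and $Y$. The third is Hochschild's formula $(yY)^p=y^pY^p+(yY)^{p-1}(y)\,Y$.

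\begin{lem}\label{lem:jac}
Let $\cN\subset\cT_S$ be a smooth foliation, $Y\in\cN$, $y\in\cO_S$, and let $D$ be a vector field with $[D,\cN]\subset\cN$. Then
\[
(D+Y)^p\equiv D^p+Y^p,\qquad (yY)^p\equiv y^pY^p \pmod{\cN}.
\]
\end{lem}

\begin{proof}
The sheaf $\cN$ contains $[D,Y]$ and is stable under $\ad D$ and $\ad Y$, so it contains all the brackets in Jacobson's formula. The second congruence is Hochschild's formula.
\end{proof}

In particular, taking $D\in\cN$, we see that $Y\mapsto Y^p \bmod \cN$ is $p$-linear on $\cN$. The resulting linear map $\kappa_{\cN}\colon\Phi_S^*\cN\to\cT_S/\cN$ is the \emph{obstruction} to $\cN$ being $p$-closed.

\subsection{Recognizing a quotient}

For a sub-bundle $\sG\subset\cT_S$, the \emph{quotient} $S/\sG$ is the topological space of $S$ equipped with the sheaf $\cO_S^{\sG}$ of functions killed by $\sG$. In the next lemma the target need not be smooth.

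\begin{lem}\label{lem:quot}
Let $u\colon S\to T$ be a morphism to a separated $\FF$-scheme of finite type, through which the relative Frobenius $S\to S^{(p)}$ factors. Let $\sG\subset\cT_S$ be a sub-bundle of corank $r$ such that $\ker(du_x)=\sG_x$ for every $x\in S(k)$. Then $Z=u(S)$ is closed, and $u$ identifies $S/\sG$ with $Z$, taken with its reduced structure. Moreover, $Z$ is smooth and $S\to Z$ is finite flat of degree $p^{d-r}$.
\end{lem}

\begin{proof}
Frobenius is finite and injective, hence so is $u$. Thus $u$ is a homeomorphism onto the closed set $Z$. As $S$ is reduced and $du$ kills $\sG$, we have inclusions
\[
\cO_S^p\subset\cO_Z\subset\cO_S^{\sG}.
\]
At a closed point $x$, the differentials of the functions in $\cO_Z$ span the annihilator of $\sG_x$. So near $x$ there are \'etale coordinates $t_1,\dots,t_d$ with $t_1,\dots,t_r\in\cO_Z$. Comparing ranks, $\sG$ is spanned by the $\partial/\partial t_i$ with $i>r$. The monomials $t_1^{n_1}\cdots t_d^{n_d}$ with $0\le n_i<p$ form a basis of $\cO_S$ over $\cO_S^p$, and therefore
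\[
\cO_S^{\sG}=\cO_S^p[t_1,\dots,t_r]\subset\cO_Z .
\]
Hence $\cO_Z=\cO_S^{\sG}$, and $\cO_S$ is locally free of rank $p^{d-r}$ over it. Regularity descends along faithfully flat maps, so $Z$ is smooth.
\end{proof}

\section{Tautological foliations on Hilbert modular varieties}

\subsection{The moduli schemes}

We keep the setting of \cite[\S3.1]{GdS}. Fix a totally real field $L$ of degree $g\ge2$, an integer $N\ge4$, a prime $p\nmid N$ unramified in $L$, and a fractional ideal $\fc$ prime to $Np$. Let $\FF$ be a finite field containing the residue fields of all the primes above $p$. As $p$ is unramified, we may identify the set of $p$-adic embeddings of $L$ with
\[
\BB=\Hom(\cO_L,\FF)=\coprod_{\fp\mid p}\BB_\fp ,
\]
where $\BB_\fp$ consists of the ring homomorphisms with kernel $\fp$. Put $(\phi\sigma)(a)=\sigma(a)^p$. The $\BB_\fp$ are the orbits of $\phi$, and $|\BB_\fp|$ is the inertia degree $f(\fp/p)$.

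Let $M$ be the fine moduli scheme over $\FF$ of tuples $\uA=(A,\iota,\lambda,\eta)$. Here $A$ is an abelian scheme of relative dimension $g$, and $\iota$ is an action of $\cO_L$ for which $\Lie(A)$ is locally free of rank one over $\cO_L\otimes\cO$. Further, $\lambda\colon\fc\otimes_{\cO_L}A\simeq A^t$ is a $\fc$-polarization and $\eta$ is a $\Gamma_{00}(N)$-structure. The scheme $M$ is smooth of dimension $g$ and is defined over $\FF_p$; see \cite{Ra} and \cite[\S1.0]{Ka2}. Choose $c\in\fc$ congruent to $1$ at all the primes above $p$. Then $\lambda_c(x)=\lambda(c\otimes x)$ is an $\cO_L$-linear isogeny $A\to A^t$ of degree prime to $p$.

For $\fp\mid p$ of inertia degree $f$, let $M_0(\fp)$ be the proper $M$-scheme classifying pairs $(\uA,H)$, where $H\subset A[\fp]$ is an $\cO_L$-stable finite flat subgroup of rank $p^f$, isotropic for the Weil pairing attached to $\lambda_c$ \cite{Pa}. Its \emph{\'etale component} $M_0(\fp)^{\rm et}$ is the Zariski closure, with the reduced structure, of the locus where $A$ is ordinary and $H$ is \'etale.

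\subsection{The tautological foliations}

\subsubsection{The definition}

The Hodge bundle of the universal abelian scheme splits under $\cO_L$ into line bundles $\sL_\sigma$, $\sigma\in\BB$. Let $S=\Spec R$ be any connected affine open subset of $M$ on which they have bases $\omega_\sigma$, and let $A$ be the universal abelian scheme over $S$. Let $(X_\sigma)$ be the basis of $\Lie(A)$ dual to $(\omega_\sigma)$, and put
\[
e_\sigma=d\lambda_c(X_\sigma)\in\Lie(A^t)=H^1(A,\cO_A).
\]
The $e_\sigma$ form an $R$-basis, and $\cO_L$ acts on $e_\sigma$ through $\sigma$.

Fix an affine open cover $(U_i)$ of $A$. By smoothness, a vector field $\xi$ on $S$ has a \emph{lift} $D_i$ on each $U_i$, that is, a vector field which acts on $R$ as $\xi$ does. The differences $D_j-D_i$ are \emph{vertical}: they kill $R$. The Kodaira--Spencer map sends an invariant relative differential $\omega$ to the \v{C}ech class
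\[
\KS(\xi)(\omega)=\bigl[\,\omega(D_j-D_i)\,\bigr]\in H^1(A,\cO_A),
\]
which does not depend on the lifts. (This agrees, up to a sign convention, with the definition through the Gauss--Manin connection \cite[\S1.4]{Ka1}.) It commutes with $\cO_L$, so we can define $1$-forms $\theta_\sigma$ on $S$ by
\begin{equation}\label{eq:theta}
\bigl[\,\omega_\sigma(D_j-D_i)\,\bigr]=\theta_\sigma(\xi)\,e_\sigma .
\end{equation}
The Kodaira--Spencer isomorphism \cite[(1.0.19)--(1.0.21)]{Ka2} is the statement that the $\theta_\sigma$ form a basis of $\Omega^1_S$. Let $(\partial_\sigma)$ be the dual basis of $\cT_S$. As $S$ varies, the lines $\cO_S\partial_\sigma$ glue to a sub-bundle $\sF_\sigma\subset\cT_M$, and $\partial_\sigma\mapsto\omega_\sigma^{-2}$ identifies it with $\sL_\sigma^{-2}$. For $\Sigma\subset\BB$ set
\[
\sF_\Sigma=\bigoplus_{\sigma\in\Sigma}\sF_\sigma,
\qquad\text{so that}\qquad
\sF_\Sigma|_S=\bigcap_{\tau\notin\Sigma}\ker\theta_\tau .
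\]
We abbreviate $\sF_{\BB_\fp}$ to $\sF_\fp$.

Raising cocycles to the $p$-th power gives a $p$-linear endomorphism $F$ of $H^1(A,\cO_A)$ which commutes with $\cO_L$. Hence
\begin{equation}\label{eq:F}
F(e_\sigma)=h_{\phi\sigma}\,e_{\phi\sigma}
\end{equation}
for some $h_{\phi\sigma}\in R$. The sections $h_{\phi\sigma}\,\omega_\sigma^{p}\otimes\omega_{\phi\sigma}^{-1}$ glue to a global section of $\sL_\sigma^p\otimes\sL_{\phi\sigma}^{-1}$. This is the \emph{partial Hasse invariant} \cite{Go}, and we denote it by $h_{\phi\sigma}$ too.

\subsubsection{The main theorem}

\begin{thm}[Goren--de Shalit]\label{thm:main}
\textup{(i)} For every $\Sigma\subset\BB$, the bundle $\sF_\Sigma$ is a smooth foliation. It is $p$-closed if and only if $\phi\Sigma=\Sigma$. In particular, for $\sigma\in\BB_\fp$, the foliation $\sF_\sigma$ is $p$-closed if and only if $f(\fp/p)=1$.

\textup{(ii)} If $\phi\sigma\ne\sigma$, the obstruction
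\[
\kappa_{\sF_\sigma}\in\Hom(\Phi_M^*\sF_\sigma,\cT_M/\sF_\sigma)
=\bigoplus_{\tau\ne\sigma}H^0(M,\sL_\sigma^{2p}\otimes\sL_\tau^{-2})
\]
has component $h_{\phi\sigma}^2$ at $\tau=\phi\sigma$, and its other components vanish.

\textup{(iii)} For every $\fp\mid p$, the quotient of $M$ by $\sG=\bigoplus_{\fq\ne\fp}\sF_\fq$ is isomorphic to $M_0(\fp)^{\rm et}$. The quotient map is
\[
u(\uA)=\bigl(\uA^{(p)},\,(\ker\Ver)[\fp]\bigr).
\]
\end{thm}

\subsection{Preliminaries}

We record the standard facts on which the proof rests.

\subsubsection{Partial Hasse invariants}

For an abelian variety, the isomorphism $\Lie(A^t)=H^1(A,\cO_A)$ carries the $p$-th power of invariant vector fields to $F$ \cite[\S15, Theorem 3]{Mu}. The same holds over the reduced ring $R$, since it can be checked on geometric fibers. The isomorphism $d\lambda_c$ respects $p$-th powers, so \eqref{eq:F} gives
\begin{equation}\label{eq:Xp}
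X_\sigma^p=h_{\phi\sigma}\,X_{\phi\sigma}.
\end{equation}

The ordinary locus $M^{\rm ord}$, where all the $h_\sigma$ are invertible, is dense in $M$; see \cite{GO} or \cite[Corollary 8.18]{AG1}.\footnote{Here is the usual reason, which goes back to Igusa. If $h_\tau$ vanished on an open set, then $\sL_\tau$ would coincide there with the image of Frobenius in the $\tau$-part of $H^1_{dR}$. That image is horizontal, so $\theta_\tau$ would vanish.} Thus every $h_\sigma$ is a non-zero element of the domain $R$.

\subsubsection{First order deformations}\label{sss:def}

Let $k=\overline{\FF}$, let $C$ be an abelian scheme over the dual numbers $k[\epsilon]$, and let $C_0$ be its special fiber. Call $C$ \emph{constant} if $C\simeq C_0\otimes k[\epsilon]$. The class of the deformation $C$ is an element
\[
\ks(C)\in H^1(C_0,\cT_{C_0})=\Hom\bigl(H^0(C_0,\Omega^1),H^1(C_0,\cO)\bigr).
\]
It vanishes if and only if $C$ is constant. It is functorial: a homomorphism $\gamma\colon C\to C'$ satisfies $\ks(C)\circ\gamma^*=\gamma^*\circ\ks(C')$. If $C$ is the pull-back of the universal abelian scheme along a tangent vector $v$ of $M$, then $\ks(C)=\KS(v)$. Finally, a homomorphism of abelian schemes over $k[\epsilon]$ is determined by its special fiber, by rigidity \cite[\S6.1]{MFK}. So a homomorphism between constant abelian schemes is itself constant.

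\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Proof of parts (i) and (ii)}

Fix $\tau\in\BB$. Regard the $X_\rho$ ($\rho\in\BB$) as invariant vector fields on $A$. They commute with each other and form an $\cO_A$-basis of the vertical fields. A vertical field $Y$ is equal to $\sum_\rho\omega_\rho(Y)X_\rho$, and consequently
\begin{equation}\label{eq:bracket}
\omega_\tau([X_\rho,Y])=X_\rho\bigl(\omega_\tau(Y)\bigr).
\end{equation}
We shall apply Lemma \ref{lem:jac} on the total space $A$, to the smooth foliation
\[
\cN=\bigoplus_{\rho\ne\tau}\cO_AX_\rho=\{Y\text{ vertical}\mid\omega_\tau(Y)=0\}.
\]

\begin{lem}\label{lem:lifts}
If $\theta_\tau(\xi)=0$, the lifts $D_i$ of $\xi$ can be chosen so that
\[
D_j-D_i\in\cN\qquad\text{and}\qquad[D_i,\cN]\subset\cN .
\]
\end{lem}

\begin{proof}
By \eqref{eq:theta}, $\omega_\tau(D_j-D_i)=b_j-b_i$ for some $b_i\in\cO_A(U_i)$. Replacing $D_i$ by $D_i-b_iX_\tau$ gives the first property.

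The field $[X_\rho,D_i]$ is vertical. By \eqref{eq:bracket} and the first property, the functions $\omega_\tau([X_\rho,D_i])$ agree on overlaps. They therefore define an element $c_\rho$ of $H^0(A,\cO_A)=R$, and $X_\rho$ kills it. Using \eqref{eq:bracket} $p-1$ times, and then \eqref{eq:Xp}, we get
\[
0=X_\rho^{p-1}(c_\rho)=\omega_\tau\bigl(\ad(X_\rho)^pD_i\bigr)
=\omega_\tau\bigl([h_{\phi\rho}X_{\phi\rho},D_i]\bigr).
\]
Expand the last bracket and rename $\phi\rho$ as $\rho$. This gives
\begin{equation}\label{eq:c}
h_\rho\,c_\rho=\xi(h_\rho)\,\omega_\tau(X_\rho)\qquad(\rho\in\BB).
\end{equation}
For $\rho\ne\tau$ the right side is zero, so $c_\rho=0$, that is, $[D_i,X_\rho]\in\cN$. The second property follows by the Leibniz rule.
\end{proof}

\begin{prop}\label{prop:key}
The kernel of $\theta_\tau$ is stable under brackets. If $\tau=\phi\sigma$ and $\theta_\tau(\xi)=0$, then
\[
\theta_\tau(\xi^p)=h_\tau^2\,\theta_\sigma(\xi)^p .
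\]
\end{prop}

\begin{proof}
Let $\xi,\xi'\in\ker\theta_\tau$, with lifts $D_i,D_i'$ as in Lemma \ref{lem:lifts}. The fields $[D_i,D_i']$ lift $[\xi,\xi']$, and by the lemma they agree modulo $\cN$ on overlaps. Hence $\theta_\tau([\xi,\xi'])=0$.

Similarly, the fields $D_i^p$ lift $\xi^p$. Put $Y_{ij}=D_j-D_i\in\cN$. Lemma \ref{lem:jac} and \eqref{eq:Xp} give
\[
D_j^p-D_i^p\equiv Y_{ij}^p\equiv\sum_{\rho}\omega_\rho(Y_{ij})^p\,h_{\phi\rho}X_{\phi\rho}\pmod{\cN}.
\]
Applying $\omega_\tau$, we obtain $\omega_\tau(D_j^p-D_i^p)=h_\tau\,\omega_\sigma(Y_{ij})^p$. By \eqref{eq:theta} and \eqref{eq:F}, the corresponding equality of cohomology classes reads
\[
\theta_\tau(\xi^p)\,e_\tau=h_\tau\,F\bigl(\theta_\sigma(\xi)e_\sigma\bigr)
=h_\tau^2\,\theta_\sigma(\xi)^p\,e_\tau .\qedhere
\]
\end{proof}

Locally $\sF_\Sigma$ is an intersection of kernels of forms $\theta_\tau$, so it is a smooth foliation. Now fix $\sigma$ and apply the proposition to $\xi=\partial_\sigma$ and to each $\tau\ne\sigma$. We find that $\theta_\tau(\partial_\sigma^p)$ is $h_\tau^2$ if $\tau=\phi\sigma$, and is zero otherwise. In other words,
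\[
\partial_\sigma^p\equiv h_{\phi\sigma}^2\,\partial_{\phi\sigma}\pmod{\sF_\sigma}.
\]
This is (ii). The obstruction $\kappa_{\sF_\Sigma}$ is linear, so it vanishes if and only if $\partial_\sigma^p\in\sF_\Sigma$ for all $\sigma\in\Sigma$. Since $h_{\phi\sigma}\ne0$, this happens if and only if $\phi\Sigma\subset\Sigma$, which proves (i).

\subsubsection{Proof of part (iii)}

Write $f=f(\fp/p)$. We first check that $u$ is a morphism from $M$ to $M_0(\fp)$. The group scheme $\ker\Ver\subset A^{(p)}$ is a module over $\cO_L/p=\prod_\fq\cO_L/\fq$. So $H=(\ker\Ver)[\fp]$ is a direct factor of it, and is finite flat and $\cO_L$-stable. The Cartier dual of $H$ is the $\fp$-part of the Frobenius kernel of $A^t$. This has height one and a Lie algebra of rank $f$, so $H$ has rank $p^f$. Finally, $H$ is isotropic, because $\ker\Ver=\Fr(A[p])$ and $\langle\Fr\,x,\Fr\,y\rangle=\langle x,y\rangle^p=1$.

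\begin{lem}\label{lem:kernel}
For every $x\in M(k)$ we have $\ker(du_x)=\sG_x$.
\end{lem}

\begin{proof}
Let $v$ be a tangent vector at $x$, and now let $\uA$ denote the corresponding tuple over $k[\epsilon]$. The tuple $\uA^{(p)}$ is constant, since the Frobenius of $k[\epsilon]$ factors through $k$. Factor Verschiebung as
\[
A^{(p)}\xrightarrow{\ \alpha\ }B=A^{(p)}/H\xrightarrow{\ \beta\ }A .
\]
The condition $du_x(v)=0$ says that the pair $(\uA^{(p)},H)$ is constant. If it holds, then $B$ is constant. Conversely, if $B$ is constant, then so are $\alpha$ and $H=\ker\alpha$, by \S\ref{sss:def}. Thus
\[
du_x(v)=0\iff\ks(B)=0 .
\]

By functoriality, $\ks(B)$ is the direct sum of its $\sigma$-parts $\ks(B)_\sigma$. An $\cO_L$-linear isogeny $\gamma$ whose kernel is killed by $a\in\cO_L$ admits a $\gamma'$ with $\gamma'\gamma=a$ and $\gamma\gamma'=a$. If $\sigma(a)\ne0$, it therefore induces isomorphisms on the $\sigma$-parts of $H^0(\Omega^1)$ and $H^1(\cO)$, and identifies the $\sigma$-parts of the classes $\ks$ of its source and target. Now $\ker\alpha$ is killed by $\fp$, and $\ker\beta$ by $\prod_{\fq\ne\fp}\fq$. Hence:
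\begin{itemize}
\item for $\sigma\notin\BB_\fp$, the isogeny $\alpha$ identifies $\ks(B)_\sigma$ with $\ks(A^{(p)})_\sigma=0$;
\item for $\sigma\in\BB_\fp$, the isogeny $\beta$ identifies $\ks(B)_\sigma$ with $\ks(A)_\sigma$, which is the map $\omega_\sigma\mapsto\theta_\sigma(v)e_\sigma$.
\end{itemize}
So $\ks(B)=0$ if and only if $\theta_\sigma(v)=0$ for all $\sigma\in\BB_\fp$, that is, if and only if $v\in\sG_x$.
\end{proof}

The composite of $u$ with the forgetful map is $\uA\mapsto\uA^{(p)}$. This is the relative Frobenius of $M$, once $M^{(p)}$ is identified with $M$ through the model over $\FF_p$. By Lemmas \ref{lem:quot} and \ref{lem:kernel}, $u$ identifies $M/\sG$ with the reduced closed subscheme $u(M)$ of $M_0(\fp)$.

It remains to determine $u(M)$ as a set. If $A/k$ is ordinary, then $\ker\Ver$ is the largest \'etale subgroup of $A^{(p)}[p]$, so $H$ is the only \'etale subgroup of $A^{(p)}[\fp]$ of rank $p^f$. Frobenius permutes $M^{\rm ord}(k)$. Hence $u(M^{\rm ord}(k))$ consists exactly of the pairs with an ordinary abelian variety and an \'etale subgroup. As $M^{\rm ord}$ is dense and $u(M)$ is closed, $u(M)=M_0(\fp)^{\rm et}$. This completes the proof of Theorem \ref{thm:main}.\qed

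\medskip

Lemma \ref{lem:quot} also shows that $M_0(\fp)^{\rm et}$ is smooth, and that $M\to M_0(\fp)^{\rm et}$ is finite flat of degree $p^{g-f}$.

\subsection{Integral varieties}

We have not used the case $\rho=\tau$ of \eqref{eq:c}. It says that $\xi(h_\tau)\in h_\tau R$ whenever $\theta_\tau(\xi)=0$. So for any $\Sigma\subset\BB$ the foliation $\sF_{\BB\smallsetminus\Sigma}$ is tangent to the Goren--Oort stratum $M_\Sigma=\{h_\tau=0,\ \tau\in\Sigma\}$. This stratum is smooth of codimension $|\Sigma|$ \cite{GO}, so its tangent bundle is the restriction of $\sF_{\BB\smallsetminus\Sigma}$. We thus recover \cite[Theorem 3.5.1(ii)]{GdS}, which states this for $\phi$-invariant $\Sigma$.

\begin{thebibliography}{ESBT}

\bibitem[AG1]{AG1} F. Andreatta and E. Z. Goren, \emph{Hilbert modular forms: mod $p$ and $p$-adic aspects}, Mem. Amer. Math. Soc. \textbf{173} (2005), no. 819.

\bibitem[AG2]{AG2} F. Andreatta and E. Z. Goren, \emph{Foliations on abelian surfaces in positive characteristic}, arXiv:2610.32975.

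\bibitem[Ba]{Ba} M. Barz, \emph{Non-abelian $p$-curvature and a non-abelian Katz's formula}, arXiv:2604.20054.

\bibitem[dSG]{dSG} E. de Shalit and E. Z. Goren, \emph{Foliations on unitary Shimura varieties in positive characteristic}, Compos. Math. \textbf{154} (2018); arXiv:1707.08102.

\bibitem[Di]{Di} F. Diamond, \emph{Geometric weight-shifting operators on Hilbert modular forms in characteristic $p$}, arXiv:2011.14128.

\bibitem[DK]{DK} F. Diamond and P. L. Kassaei, \emph{Minimal weights of Hilbert modular forms in characteristic $p$}, Compos. Math. \textbf{153} (2017), 1769--1778.

\bibitem[Ek]{Ek} T. Ekedahl, \emph{Foliations and inseparable morphisms}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 2 (1987), 139--149.

\bibitem[ESBT]{ESBT} T. Ekedahl, N. I. Shepherd-Barron and R. Taylor, \emph{A conjecture on the existence of compact leaves of algebraic foliations}, unpublished manuscript, cited after \cite{GdS}.

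\bibitem[Go]{Go} E. Z. Goren, \emph{Hasse invariants for Hilbert modular varieties}, Israel J. Math. \textbf{122} (2001), 157--174.

\bibitem[GdS]{GdS} E. Z. Goren and E. de Shalit, \emph{Foliations on Shimura varieties in positive characteristic}, arXiv:2205.00702.

\bibitem[GO]{GO} E. Z. Goren and F. Oort, \emph{Stratifications of Hilbert modular varieties}, J. Algebraic Geom. \textbf{9} (2000), 111--154.

\bibitem[Ja]{Ja} N. Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem[Ka1]{Ka1} N. M. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[Ka2]{Ka2} N. M. Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. \textbf{49} (1978), 199--297.

\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

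\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[Pa]{Pa} G. Pappas, \emph{Arithmetic models for Hilbert modular varieties}, Compositio Math. \textbf{98} (1995), 43--76.

\bibitem[Ra]{Ra} M. Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compositio Math. \textbf{36} (1978), 255--335.

\bibitem[TX]{TX} Y. Tian and L. Xiao, \emph{$p$-adic cohomology and classicality of overconvergent Hilbert modular forms}, Ast\'erisque \textbf{382} (2016); arXiv:1308.0779.

\end{thebibliography}

\end{document}
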